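\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}[section]
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{para}[equation]{\bf}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Kr}{{\rm K}}
\newcommand{\Hr}{{\rm H}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\RG}{{\rm R}\Gamma}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\CS}{{\rm CS}}
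\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Det}{{\rm Det}}
\newcommand{\Triv}{{\rm Triv}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\chib}{\overline\chi}
\newcommand{\sg}{{\bf s}}

\begin{document}

\title{Chern--Simons invariants and Galois structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words:} Galois cover, Galois module, Euler characteristic, Chern--Simons invariant}

\begin{abstract}
We compute the Galois module class of the coherent cohomology of an unramified cover of arithmetic surfaces, for every finite Galois group. As in Fr\"ohlich's conjecture for number fields, the class is given by signs attached to symplectic characters. The signs are expressed by Chern--Simons invariants of a closed $3$-manifold, built from the real structure of the surface and its reduction modulo $2$. In particular, the class is killed by $2$. An example shows that it can be non-zero when the surface has no real points.
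\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $\pi\colon X\to Y$ be an unramified $G$-cover, that is, a $G$-torsor, with $Y$ projective and flat over $\Z$ of relative dimension $d$. The $G$-equivariant coherent sheaves on $X$ are the pull-backs of coherent sheaves $\F$ on $Y$. By Chinburg \cite{Ch}, $\RG(X,\pi^*\F)$ is a perfect complex of $\Z[G]$-modules. It therefore has a class
$$
\chib(X/Y,\F)\ \in\ \Cl(\Z[G])=\Kr_0(\Z[G])/\langle\Z[G]\rangle .
$$
This class vanishes exactly when the cohomology has a normal integral basis, meaning that it is computed by a bounded complex of finitely generated free $\Z[G]$-modules.

For $d=0$ the class is known. Every function $w$ from the irreducible symplectic characters of $G$ to $\{\pm1\}$ determines a \emph{sign class} $\sg(w)\in\Cl(\Z[G])$, which is killed by $2$ (see \ref{signs}). Taylor's proof of Fr\"ohlich's conjecture \cite{T1} shows that the class of the ring of integers in a tame extension is the sign class of the Artin root numbers. For an unramified extension, these depend only on the complex conjugations at the real places.

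For $d=1$ and general $G$, the known results bound the order of the class. Pappas proved that it is killed by $2$ when all Sylow subgroups of $G$ are abelian \cite{P1}; see \cite{P2, CPT1} for higher dimensions. In \cite{P3} he proved that for every $G$ it is killed by $2^a3^b$. Here $a=v_2(\#G)+1$ and $b=v_3(\#G)-1$, with smaller values for some special Sylow subgroups. There are also two formulas of restricted scope. The formula by $\epsilon$-constants in \cite{CEPT} concerns the de Rham complex. The adelic Riemann--Roch theorem of \cite{CPT2} assumes that $\Q[G]$ is split, which excludes irreducible symplectic characters.

In this paper we give the exact value of the class for $d=1$. Suppose first that $G$ is a $2$-group and that $Y_\Q$ is a smooth curve. Put $\Sigma=Y(\C)$, and let $V$ be a symplectic representation of $G$, viewed as a homomorphism to the compact group ${\rm Sp}(n)\subset{\rm GL}_n(\HH)$. We build a closed oriented $3$-manifold $M$ with a flat ${\rm Sp}(n)$-bundle in three steps.

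\smallskip
(i) \emph{The real place.} Let $N$ be the quotient of $\Sigma\times[-1,1]$ by $(y,s)\mapsto(\bar y,-s)$. This is an oriented orbifold with boundary $\Sigma$, and $X(\C)$ defines a $G$-cover of it. Its singular set is the union of the circles $\Lambda_j$ which make up $Y(\R)$. A collar of $\Lambda_j$ in $\Sigma$ gives a neighbourhood $\Lambda_j\times D$ in $N$, where $D$ is a disc modulo $\pm1$. Let $g_j$ and $c_j$ be the monodromies along $\Lambda_j$ and $\partial D$. They commute, and $c_j$ is the complex conjugation at a point of $\Lambda_j$. Let $N^\circ$ be the manifold obtained by removing the interiors of these neighbourhoods.

(ii) \emph{The real circles.} Let $\Theta$ be a torus with an open disc removed. Glue $\Theta\times\partial D$ to $N^\circ$ along $\Lambda_j\times\partial D$. Extend the flat bundle of $V$ over this piece by writing $V(g_j)$ as a commutator in a finite $2$-subgroup of ${\rm Sp}(n)$ in which $V(c_j)$ is central.

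(iii) \emph{The prime $2$.} Fix an embedding $\Qb_2\subset\C$, and let $W\subset\Qb_2$ be the maximal unramified extension of $\Z_2$. Choose a surjection of finite $2$-groups $G'\to G$ which kills $\Hr^3(G,\Q/\Z)$, and lift $X_W$ to a $G'$-torsor $X'$ over $Y_W$. Choose a compact oriented $3$-manifold $H$ with boundary $\Sigma$ over which the cover $X'(\C)$ extends. Glue $H$ to $N^\circ$ along $\Sigma$.

\smallskip
These choices can always be made (Lemma \ref{choices}). One may picture $M$ as the part of $Y$ lying over a path from $2$ to $\infty$ in $\Spec(\Z)$. Write $\CS(M,V)\in\R/\Z$ for the value on $[M]$ of the Cheeger--Simons class $\hat c_2$ of the flat bundle \cite{CS}.

\begin{ithm}\label{main}
Let $X\to Y$ be an unramified $G$-cover, with $Y$ projective and flat over $\Z$ and $Y_\Q$ smooth of pure dimension $1$. Let $\F$ be a coherent sheaf on $Y$ which is locally free of rank $r$ on $Y_\Q$.

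{\rm a)} Suppose that $G$ is a $2$-group. Then $\CS(M,V)$ is independent of all choices and equals $0$ or $1/2$. We have $\chib(X/Y,\F)=\sg(w)$, where
$$
w(V)=\exp\bigl(2\pi i\, r\,\CS(M,V)\bigr)\cdot\prod\nolimits_j(-1)^{n_j(r+e_j)} .
$$
Here $n_j$ is the dimension over $\HH$ of the $(-1)$-eigenspace of $c_j$ on $V$. The number $e_j$ is $0$ if the real vector bundle $\F|_{\Lambda_j}$ is orientable, and is $1$ otherwise.

{\rm b)} For arbitrary $G$, let $P$ be a $2$-Sylow subgroup and let $\phi\colon Y'=X/P\to Y$ be the projection. Then
$$
\chib(X/Y,\F)=\Ind_P^G\ \chib\bigl(X/Y',\,\phi^*(\F\otimes\det\phi_*\cO_{Y'})\bigr),
$$
and the class on the right is given by {\rm (a)}.
\end{ithm}

The class depends only on $[\F_\Q]\in{\rm G}_0(Y_\Q)$. So, by normalization, the theorem determines it for singular $Y_\Q$ and arbitrary $\F$ as well.

\begin{icor}\label{cor}
Let $X\to Y$ be any unramified $G$-cover with $Y$ projective and flat over $\Z$ of relative dimension $1$, and let $\F$ be any coherent sheaf on $Y$. Then $\chib(X/Y,\F)=\sg(w)$ for a function $w$ which is constant on Galois orbits of characters. In particular,
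$$
2\cdot\chib(X/Y,\F)=0 .
$$
The class vanishes if $G$, or a $2$-Sylow subgroup of $G$, has no irreducible symplectic character. It also vanishes if the $2$-Sylow subgroups are generalized quaternion of order at least $16$.
\end{icor}

Thus one can always take $a\le1$ and $b=0$ in the theorem of \cite{P3}. Among the Sylow subgroups for which that theorem has $a=1$ (abelian, semi-dihedral and generalized quaternion), only the quaternion group $Q_8$ can give a non-zero class. It does so even where the class of a number field would vanish:

\begin{ithm}\label{example}
There is an unramified $Q_8$-cover $X\to Y$, with $Y$ regular, projective and flat of relative dimension $1$ over the integers of $\Q(\sqrt{-35})$, such that $\chib(X/Y,\cO_Y)\neq0$.
\end{ithm}

Here $Y(\R)$ is empty, so $\CS(M,V)=1/2$ for the irreducible symplectic representation $V$. Hence the factor $2$ in Corollary \ref{cor} is optimal, and the Chern--Simons term cannot be dropped from Theorem \ref{main}. We do not determine which sign classes occur for a general group $G$.

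We now describe the proof. Let $G$ be a $p$-group. Descent for Clausen's Selmer $\Kr$-theory \cite{Cl, CM} lifts the Euler characteristic through an assembly map. This idea is modelled on the index theorem of Dwyer, Weiss and Williams \cite{DWW}. The lift trivializes the determinants of cohomology over $\Qb$, up to roots of unity, and topological cyclic homology singles out a trivialization which is integral at $p$. For $p=2$ and $p=3$ this trivialization is Galois invariant, so that only its signs at the real place remain. Computing these signs is the main step. We write them as direct images in Real $\Kr$-theory, using the Riemann--Roch theorem of Karoubi and Weibel \cite{KW}, and evaluate the direct images on the pieces of $M$.

Chern--Simons invariants of finite covers go back to Dijkgraaf and Witten \cite{DW}, and were brought into arithmetic by Kim \cite{Ki}. A related class of symplectic local systems appears in the work of Abdurrahman and Venkatesh \cite{AV} on central $\rm L$-values over function fields.

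\section{Euler characteristics and sign classes}

\subsection{Euler characteristics}

\begin{para}\label{devissage}
The class $\chib(X/Y,\F)$ is defined for every $G$-torsor over a projective $\Z$-scheme $Y$, flat or not, and is additive in $\F$. For a projective morphism $\phi\colon Y'\to Y$, flat base change gives
$$
\chib((X\times_YY')/Y',\F')=\chib(X/Y,{\rm R}\phi_*\F').
$$
If $\F$ is killed by a prime $\ell$, then $\RG(X,\pi^*\F)$ is represented by a bounded complex of finitely generated free ${\mathbb F}_\ell[G]$-modules \cite{Na}, so its class is zero. Therefore $\chib(X/Y,-)$ factors through ${\rm G}_0(Y_\Q)$.

If $\dim Y_\Q\le1$, this group is generated by direct images of vector bundles on smooth projective curves mapping to $Y_\Q$; for a closed point $y$ we use $\PP^1_y$. Such a map extends to a projective flat model of the curve.
\end{para}

\begin{lemma}\label{sylow}
Suppose $\dim Y_\Q\le 1$. Let $P\subset G$ be a subgroup of index $m$, let $\phi\colon Y'=X/P\to Y$, and put ${\mathscr D}=\det\phi_*\cO_{Y'}$. Then
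$$
2m\cdot\chib(X/Y,\F)=2\cdot\Ind_P^G\,\chib(X/Y',\phi^*\F).
$$
If $m$ is odd, then $m\cdot\chib(X/Y,\F)=\Ind_P^G\,\chib(X/Y',\phi^*(\F\otimes{\mathscr D}))$.
\end{lemma}

\begin{proof}
The $G$-torsor $X\times_YY'$ is induced from the $P$-torsor $X\to Y'$. So $\Ind_P^G\,\chib(X/Y',\phi^*\F)=\chib(X/Y,\F\otimes\phi_*\cO_{Y'})$. The trace form trivializes ${\mathscr D}^{2}$. Hence $(\phi_*\cO_{Y'})^{\oplus2}$ has trivial determinant, and so does ${\mathscr D}\otimes\phi_*\cO_{Y'}$ when $m$ is odd. On a smooth curve, the class of a vector bundle is determined by its rank and determinant. By \ref{devissage} and the projection formula, a bundle with trivial determinant therefore acts on ${\rm G}_0(Y_\Q)$ as multiplication by its rank.
\end{proof}

\subsection{Sign classes and trivializations}

\begin{para}\label{signs}
Let $\Qb\subset\C$, let $\Omega=\Gal(\Qb/\Q)$, and let $R_G$ be the character ring of $G$. Then $\Kr_1(\Qb[G])=\Hom(R_G,\Qb^*)$. The group $\Kr_1(\Q[G])$ consists of the $\Omega$-equivariant homomorphisms which are positive on the irreducible symplectic characters. The group $\Kr_1(\Q_\ell[G])$ consists of all Galois equivariant homomorphisms $R_G\to\Qb_\ell^*$. Fr\"ohlich's description of the class group \cite{F2} reads
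$$
\Cl(\Z[G])=\frac{\prod'_\ell\Kr_1(\Q_\ell[G])}{\Kr_1(\Q[G])\cdot\prod_\ell\Det(\Z_\ell[G]^*)},
$$
where $\ell$ runs over the finite primes.

Given a function $w$ from the irreducible symplectic characters to $\{\pm1\}$, choose $h\in\Hom_\Omega(R_G,\Qb^*)$ with these signs. We define $\sg(w)$ to be the class of the diagonal image of $h$. It is independent of $h$ and is killed by $2$. Induction from a subgroup is given by $h\mapsto h\circ{\rm Res}$, so it preserves sign classes.
\end{para}

\begin{para}
We write $\Kr$ for connective $\Kr$-theory. Points and paths in a spectrum are taken in its underlying space. Consider the point
$$
\kappa=[\RG(X,\pi^*\F)]-[\Z[G]\otimes\RG(Y,\F)]
$$
of $\Kr(\Z[G])$. It has rank zero, and its class is $\chib(X/Y,\F)$. For a commutative ring $R$, let $\Triv(R)$ be the set of homotopy classes of paths from $0$ to the image $\kappa_R$ of $\kappa$ in $\Kr(R[G])$. If it is not empty, it is a torsor under $\Kr_1(R[G])$.

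Projective $\Z[G]$-modules are locally free. Choosing bases gives $b\in\Triv(\Q)$ and $b_\ell\in\Triv(\Z_\ell)$, and the idele $(b_\ell/b)_\ell$ represents $\chib(X/Y,\F)$, up to a sign convention which will not matter. Let $W_\ell\subset\Qb_\ell$ be the maximal unramified extension of $\Z_\ell$, not completed.
\end{para}

\begin{lemma}\label{criterion}
Let $t\in\Triv(\Qb)$ be fixed by $\Omega$. Suppose that, for every $\ell$, the image of $t$ in $\Triv(\Qb_\ell)$ comes from $\Triv(W_\ell)$. Then $\chib(X/Y,\F)=\sg(w)$, where $w(V)$ is the sign of the real number $(t/b)(V)$.
\end{lemma}

\begin{proof}
The element $b_\ell/t$ lies in $\Det(W_\ell[G]^*)$ and is Galois invariant. Taylor's fixed point theorem \cite[Ch.~8]{T2} says that the invariants of this group are $\Det(\Z_\ell[G]^*)$. So the idele $(b_\ell/b)_\ell$ has the same class as the diagonal image of $t/b\in\Hom_\Omega(R_G,\Qb^*)$.
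\end{proof}

\section{Selmer $\Kr$-theory and a canonical trivialization}

In this section $G$ is a $p$-group, and $Y$ is projective and flat over $\Z$. The letter $R$ stands for one of the rings $\Qb$, $\Qb_\ell$, $\C$, $W_\ell$. All constructions are natural for homomorphisms between these rings, including automorphisms. A \emph{torsion spectrum} is one whose homotopy groups are $p$-power torsion. An example is $\BB=\Sigma^\infty BG$.

\subsection{The functor $E$}

\begin{para}
Selmer $\Kr$-theory is $\Kr^{\rm Sel}=L_1\Kr\times_{L_1\TC}\TC$, where $L_1$ is localization at complex $\Kr$-theory \cite{Cl}. Let $\hat E$ be its $p$-completion and put
$$
E=\hat E\times_{\hat E[1/p]}\Kr[1/p].
$$
This is a multiplicative functor of stable categories, which we apply to categories of perfect complexes. There is a map $\Kr\to E$ which is an equivalence after inverting $p$, and $E/p=\Kr^{\rm Sel}/p$.
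\end{para}

\begin{prop}\label{E}
{\rm a)} For $A=R$ or $A=R[G]$, the map $\Kr_i(A)\to\pi_iE(A)$ is bijective for $i\ge0$. The spectrum $E(W_p)$ is connective.

{\rm b)} A homomorphism $R\to R'$ with $p$ invertible in $R$ induces an equivalence $E(R)/p\to E(R')/p$.

{\rm c)} For every torsion spectrum ${\mathcal M}$, the presheaf $U\mapsto E(U)\wedge{\mathcal M}$ on quasi-compact \'etale $Y_R$-schemes is a hypercomplete sheaf. A colimit of hypercomplete sheaves of torsion spectra on this site, formed in presheaves, is again a hypercomplete sheaf.
\end{prop}

\begin{proof}
Suppose that $p$ is invertible in $R$. Then $\TC(R)/p=0$. By the theorems of Suslin and Gabber \cite{Su, Ga}, $\Kr(R)/p\simeq ku/p$, and the maps $R\to R'$ induce equivalences. So $E(R)/p\simeq KU/p$, and the cofibre of $\Kr(R)/p\to E(R)/p$ lies in degrees $\le-2$. Since $R[G]$ is a product of matrix rings over $R$, this proves (b), and (a) for such $R$.

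Let $A$ be a finite local $\Z_p$-algebra, possibly non-commutative, with residue field $k$. By Hesselholt and Madsen \cite[Theorems B and C]{HM}, the cofibre of $\Kr(A)/p\to\TC(A)/p$ lies in degree $-1$, where it is the cokernel of $x\mapsto x^p-x$ on $k$. The functor $\TC/p$ commutes with filtered colimits of rings \cite{CMM}. So $\Kr(A)/p\simeq\TC(A)/p$ for $A=W_p$ and $A=W_p[G]$. For these two rings, $\Kr(A)\to E(A)$ is therefore an equivalence. This completes (a).

The scheme $Y_R$ has finite Krull dimension, and its residue fields have bounded cohomological dimension. By Clausen and Mathew \cite[\S1.1 and Theorem 1.3]{CM}, $\Kr^{\rm Sel}$ is then an \'etale sheaf on $Y_R$ which is the limit of its Postnikov tower. The same holds for $E/p$. The \'etale $Y_R$-schemes have uniformly bounded $p$-cohomological dimension, so the descent spectral sequence shows that hypercohomology of torsion sheaves commutes with filtered colimits, and hence with all colimits. Finally, every torsion spectrum is built from the mod $p$ Moore spectrum by shifts and colimits. This gives (c).
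\end{proof}

\subsection{Lifting the Euler characteristic}

\begin{lemma}\label{transfer}
For $U$ quasi-compact and \'etale over $Y_R$, direct image induces an equivalence $\pi_*\colon E(X_U)_{hG}\to E(U)$.
\end{lemma}

\begin{proof}
Modulo $p$, both sides are hypercomplete sheaves by Proposition \ref{E} (c), and the map is an equivalence whenever $X_U$ is trivial. After inverting $p$, it is the map $\Kr_*(X_U)[1/p]_G\to\Kr_*(U)[1/p]$. This is bijective, because $\pi^*\pi_*=\sum_gg$, while $\pi_*\pi^*$ is multiplication by $[\pi_*\cO_X]$, which is $\#G$ plus a nilpotent element.
\end{proof}

\begin{para}
Write $\RG(Y_R,{\mathcal M})$ for the \'etale hypercohomology of the constant sheaf given by a torsion spectrum ${\mathcal M}$. By Proposition \ref{E} (c), the unit of $E$ induces a map $\RG(Y_R,{\mathcal M})\to E(Y_R)\wedge{\mathcal M}$. The functor $\Gamma_Y=\RG(Y_R,-\otimes^{\rm L}\F)$ preserves perfect complexes, since $R$ is regular. Composing, we obtain
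$$
\int_R\colon\ \RG(Y_R,{\mathcal M})\longrightarrow E(R)\wedge{\mathcal M}.
$$
The torsor $X$ has a classifying section $\cl$ in $\RG(Y_R,\BB)$. Put $\xi_R=\int_R\cl$, a point of $E(R)\wedge\BB$.

Let $a\colon E(R)\wedge BG_+\to E(R[G])$ be the assembly map. It is induced by the functor $R[G]\otimes_R-$ together with the right action of $G$ on $R[G]$. We regard $E(R)\wedge\BB$ as the summand of the source complementary to the base point.
\end{para}

\begin{prop}\label{lift}
There is a path from $a(\xi_R)$ to $\kappa_R$ in $E(R[G])$, natural in $R$.
\end{prop}

\begin{proof}
By Lemma \ref{transfer} we have a map
$$
\gamma_U\colon E(U)\xleftarrow{\ \sim\ }E(X_U)_{hG}\xrightarrow{\ \pi_*\ }E(U)_{hG}=E(U)\oplus(E(U)\wedge\BB),
$$
whose first component is the identity. Let $\Gamma_X=\RG(X_R,\pi^*(-\otimes^{\rm L}\F))$, with values in perfect $R[G]$-complexes. As $X\times_YX=X\times G$, we have
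$$
\Gamma_X\circ\pi_*\ \cong\ R[G]\otimes_R(\Gamma_Y\circ\pi_*).
$$
This is an isomorphism of $G$-invariant functors on perfect complexes over $X_R$, where $G$ also acts by right multiplication on the factor $R[G]$. Apply $E$ and take homotopy orbits. We find $\Gamma_X\simeq a\circ(\Gamma_Y\wedge1)\circ\gamma_{Y_R}$. Evaluating at $1=[\cO_Y]$ identifies $\kappa_R$ with the image under $a\circ(\Gamma_Y\wedge1)$ of the second component of $\gamma_{Y_R}(1)$.

It remains to identify this component with the image of $\cl$. Both are sections of the sheaf $E\wedge\BB$. So it is enough to identify them, naturally, on connected $U$ over which $X$ is trivial. For such $U$ we have $E(X_U)=E(U)\wedge X(U)_+$, and $X(U)_{hG}$ is contractible. The map $\gamma_U$ is the smash product of $E(U)$ with $X(U)_{hG}\to BG$. This point of $BG$ is, by definition, the value of $\cl$ on $U$.
\end{proof}

\subsection{Galois invariance}

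\begin{para}\label{deft}
Let $T(R)$ be the set of homotopy classes of paths from $0$ to $\xi_R$ in $E(R)\wedge\BB$. Propositions \ref{lift} and \ref{E} (a) give a natural map $T(R)\to\Triv(R)$. By Proposition \ref{E} (b), the map $T(R)\to T(R')$ is bijective when $p$ is invertible in $R$.

The set $T(W_p)$ is not empty, because $E(W_p)$ is connective and $\BB$ is connected. Choose an element $t_p$ of it and an embedding $\Qb\subset\Qb_p$. We let $t$ be the image of $t_p$ under
$$
T(W_p)\to T(\Qb_p)\xleftarrow{\ \sim\ }T(\Qb)\to\Triv(\Qb).
$$
\end{para}

\begin{thm}\label{invariant}
Suppose $p=2$ or $p=3$. Then $t$ is fixed by $\Omega$, and so is independent of the embedding. We have $\chib(X/Y,\F)=\sg(w)$, where $w(V)$ is the sign of $(t/b)(V)$. In particular, the class is zero if $p=3$.
\end{thm}

\begin{proof}
The image of $T(\Qb)$ in $\Triv(\Qb)$ is stable under $\Omega$. Any two of its elements differ by an element of $\Hom(R_G,\mu_{p^\infty})$, because $\pi_1(E(\Qb)\wedge\BB)$ is $p$-power torsion. So $z(\sigma)=\sigma t/t$ is a continuous cocycle with values in $\Hom(R_G,\mu_{p^\infty})$.

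For $\ell\ne p$ and any embedding $\Qb\subset\Qb_\ell$, the image of $t$ comes from $\Triv(W_\ell)$, since $T(W_\ell)=T(\Qb_\ell)$. The same holds by construction for $\ell=p$ and the chosen embedding. Hence $z$ vanishes on an inertia group $I_\ell$ at every prime $\ell$.

Put $\Omega_\infty=\Gal(\Qb/\Q(\mu_{p^\infty}))$. This group acts trivially on $\Hom(R_G,\mu_{p^\infty})$. So $z|_{\Omega_\infty}$ is a homomorphism, and $z(\sigma\tau\sigma^{-1})=\sigma z(\tau)$ shows that its kernel is normal in $\Omega$. It therefore cuts out a finite abelian $p$-extension of $\Q(\mu_{p^\infty})$ which is unramified everywhere. Such an extension descends to an unramified extension of some $\Q(\mu_{p^n})$. For $p=2$ and $p=3$ the class numbers of these fields are prime to $p$ \cite[Theorem 10.4]{Wa}. Thus $z$ vanishes on $\Omega_\infty$. As $\Omega=I_p\Omega_\infty$, we get $z=1$.

Now apply Lemma \ref{criterion}. A group of odd order has no irreducible symplectic character, which gives the last assertion.
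\end{proof}

\section{The Chern--Simons formula}

In \S\S\ref{manifold}--\ref{calculation}, $G$ is a $2$-group, $p=2$, and $Y$ and $\F$ are as in Theorem \ref{main}. We have $\Qb\subset\Qb_2\subset\C$ and $W=W_2$. Put $A=\Q_2/\Z_2$ and $C_2=\Gal(\C/\R)$.

\subsection{The $3$-manifold}\label{manifold}

\begin{para}
The fibre $Y_{\overline{\mathbb F}_2}$ is projective of dimension at most $1$. Frobenius minus the identity is surjective on its coherent cohomology. So the Artin--Schreier sequence and proper base change give
\begin{equation}\label{cd}
\Hr^i(Y_W,B)=0\quad\hbox{for $i\ge2$ and every $2$-power torsion group $B$.}
\end{equation}
\end{para}

\begin{lemma}\label{choices}
The choices in steps {\rm (ii)} and {\rm (iii)} of the introduction can be made.
\end{lemma}

\begin{proof}
For (ii), diagonalize $V(g_j)$ and $V(c_j)$ simultaneously, with entries in $\C\subset\HH$. Let $\alpha$ be a diagonal square root of $V(g_j)$ with entries in $\C$, and let $\beta$ be the scalar matrix given by the quaternion ${\bf j}$. Then $\alpha\beta\alpha^{-1}\beta^{-1}=V(g_j)$. The elements $\alpha$, $\beta$, $V(c_j)$ generate a finite $2$-group in which $V(c_j)$ is central.

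For (iii), write $G$ as a quotient of a free pro-$2$ group $\Phi$. The group $\Hr^3(G,\Q/\Z)$ is finite and $\Hr^3(\Phi,\Q/\Z)=0$. So we can take $G'$ to be a large finite quotient of $\Phi$. The map $G'\to G$ is a sequence of central extensions by $\Z/2\Z$, so $X'$ exists by (\ref{cd}). By (\ref{cd}) again, every class in $\Hr^2(G',\Q/\Z)$ pulls back to zero on $Y_W$, hence on $\Sigma$. So $[\Sigma]=0$ in $\Hr_2(G',\Z)$. This is the oriented bordism group of $BG'$ in dimension $2$, and therefore $H$ exists.
\end{proof}

\subsection{The sign as a direct image}\label{directimage}

\begin{para}
By Suslin's theorem (\cite{Su}, \cite[VI.3]{We}), the spectra $E(\R)$, $E(\C)$ and $E(\HH)$ have the same $2$-completions as $KO$, $KU$ and $KSp$. In particular $E(\HH)=E(\HH_\C)^{hC_2}$. Let $\cQ$ be the fibre of $E(\HH_\C)\to E(\HH_\C)[1/2]$, with its action of $C_2$. Then
$$
\cQ=\Sigma^{-1}KU\otimes A,\qquad \cQ^{hC_2}=\Sigma^{-1}KSp\otimes A .
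$$
Let $\cP$ be the connective cover of $\cQ^{hC_2}$. Recall that $\pi_iKSp=0$ for $1\le i\le3$ and that $\pi_4KSp\to\pi_4KU$ is bijective. Hence
\begin{equation}\label{homotopy}
\cP\ \hbox{is $2$-connected},\quad \pi_3\cP=\pi_3\cQ=A,\quad \pi_1\cQ=\mu_{2^\infty},\quad \pi_0\cQ=0 .
\end{equation}

A symplectic representation $V$ gives a functor $V\otimes_{\R[G]}-$ to $\HH$-modules. The composite $\BB\to\Kr(\R[G])\to E(\HH)$ has a unique lift
$$
v\colon\BB\longrightarrow\cP,
$$
since $\BB$ is a connective torsion spectrum. The map $v$ is additive in $V$ and natural in the group. Its bottom Postnikov class $BG\to K(A,3)$ is a lift of $c_2(V)\colon BG\to K(\Z,4)$, for a suitable choice of sign in $\pi_3\cP=A$. The Cheeger--Simons class is also a lift of $c_2(V)$, to $K(\R/\Z,3)$. For a finite group, the space of such pointed lifts is contractible. So the two lifts are canonically identified, and we write $\hat c_2$ for both.
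\end{para}

\begin{para}
We regard orbifolds as homotopy quotients. For a pair $(B,B')$ with a double cover, let $\cQ^0(B,B')$ be the Borel $C_2$-equivariant cohomology of the cover, with coefficients in $\cQ$. It receives a natural map from $\cP^0(B,B')$. An element of $\cQ^0(N,\partial N)$ is given by a homotopy equivariant map from $\Sigma$ to $\cQ$, together with a null-homotopy which need not be equivariant.

Put $N_0=[-1,1]/C_2$. By (\ref{homotopy}),
$$
\cQ^0(N_0,\partial N_0)=\pi_0\,{\rm fib}(\cQ^{hC_2}\to\cQ)=\pi_1\cQ=\mu_{2^\infty}.
$$
Artin's comparison theorem identifies $\RG(Y_\C,\cQ)$ with the spectrum of maps from $\Sigma$ to $\cQ$. The composite of $\int_\C$ with the multiplication $E(\C)\wedge\cQ\to\cQ$ is $C_2$-equivariant. It induces a homomorphism
$$
f_!\colon\cQ^0(N,\partial N)\longrightarrow\cQ^0(N_0,\partial N_0)=\mu_{2^\infty}.
$$
We also write $f_!$ for its composite with $\cP^0(N,\partial N)\to\cQ^0(N,\partial N)$.

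The point $\xi_\C$ is a homotopy fixed point of $C_2$. So a path $t'\in T(\C)$ gives, through $E(\C)\wedge\BB\xrightarrow{1\wedge v}E(\C)\wedge\cP\to\cQ$, an element $\langle t',V\rangle$ of $\cQ^0(N_0,\partial N_0)$. This definition, that of $f_!$, and the next lemma use only the torsor and the sheaf over $\R$.
\end{para}

\begin{lemma}\label{phase}
For $b\in\Triv(\R)$, the numbers $\langle t',V\rangle$ and $(t'/b)(V)$ have the same image in $\C^*/\R_{>0}$.
\end{lemma}

\begin{proof}
The assembly map is $E(\C)$-linear. So its composite with $E(\C[G])\to E(\HH_\C)$ is, equivariantly, the above map followed by $\cQ\to E(\HH_\C)$. By Proposition \ref{lift}, the image of $\langle t',V\rangle$ in
$$
\pi_0\,{\rm fib}\bigl(E(\HH)\to E(\HH_\C)\bigr)=\Kr_1(\HH_\C)/\Kr_1(\HH)=\C^*/\R_{>0}
$$
is given by the point $V\otimes\kappa_\R$ together with the null-homotopy $t'$ of its complexification. Since $b$ gives a null-homotopy of $V\otimes\kappa_\R$ itself, this image is the class of $(t'/b)(V)$.
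\end{proof}

\begin{para}
By (\ref{cd}) and (\ref{homotopy}), the spectrum $\RG(Y_W,\cP)$ is $1$-connected. So $v(\cl)$ has a null-homotopy $\beta$ over $Y_W$, unique up to homotopy. Restrict $\beta$ to $Y_\C$. Together with the map $v(\cl)$ from $N$ to $\cP$, it defines a class
$$
x_V\in\cP^0(N,\partial N).
$$
\end{para}

\begin{prop}\label{signisimage}
For every symplectic representation $V$, the sign of $(t/b)(V)$ equals $f_!(x_V)$.
\end{prop}

\begin{proof}
The number $(t/b)(V)$ is real by Theorem \ref{invariant}. By Lemma \ref{phase}, its sign is $\langle t_2,V\rangle$, where $t_2\in T(W)$ is the path chosen in \ref{deft}. Now $(1\wedge v)(t_2)$ and $\int_W\beta$ are two null-homotopies of the same point $\int_Wv(\cl)$ of $E(W)\wedge\cP$. This spectrum is $2$-connected, because $E(W)$ is connective. So the two null-homotopies agree. Base change to $\C$ gives $\langle t_2,V\rangle=f_!(x_V)$.
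\end{proof}

\subsection{Calculation of the direct image}\label{calculation}

\begin{lemma}\label{local}
The map $f_!$ is multiplication by the Real bundle $\F|_\Sigma$, followed by the Gysin map of $\Sigma$ in Atiyah's Real $\Kr$-theory. In particular, let $U\subset\Sigma$ be open and stable under conjugation. On classes with compact support in $U\times[-1,1]$, the map $f_!$ depends only on the oriented surface $U$, its involution, and the Real bundle $\F|_U$.
\end{lemma}

\begin{proof}
Since $KSp=\Sigma^4KO$, we have $\cQ=\Sigma^3KU\otimes A$ as a $KU$-module with $C_2$-action. The $(1,1)$-periodicity of \cite{At} then gives $\cQ^0(N,\partial N)=KR^4(\Sigma;A)$, and similarly for a point. Under Artin's comparison, the composite
$$
\RG(Y_\C,{\mathcal M})\to E(Y_\C)\wedge{\mathcal M}\to{\rm Map}(\Sigma,KU)\wedge{\mathcal M}
$$
is induced by the unit of $KU$; indeed, this holds on the constant presheaf.

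We use two theorems of Karoubi and Weibel \cite[3.7, 4.8]{KW}. The comparison map $\Kr_n(Y_\R;\Z/2^k)\to KR^{-n}(\Sigma;\Z/2^k)$ is bijective for $n\ge1$, and it commutes with direct images along proper maps of smooth real varieties. Take $n\equiv4$ modulo $8$. By the first theorem and periodicity, $f_!$ is the map induced by $\Gamma_Y$ on $\Kr_n(-;A)$. By the second, this is the asserted topological map.

The Gysin map commutes with extension by zero. Also, the orientation and the involution determine the Real structure on the tangent bundle of $U$ up to homotopy. This gives the last assertion.
\end{proof}

\begin{para}
In the next proposition we allow any smooth projective real curve, with a $G$-torsor and a vector bundle $\F$ of rank $r$. Let $\beta$ be a null-homotopy of $v(\cl)$ on $\Sigma$, and let $x\in\cP^0(N,\partial N)$ be the resulting class. Let $H$ be a compact oriented $3$-manifold with boundary $\Sigma$, with a $G$-cover extending the given one. We say that $H$ is \emph{adapted} to $\beta$ if the null-homotopy of $\hat c_2|_\Sigma$ given by $\beta$ extends over $H$. We form $M$ from $H$ as in the introduction.
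\end{para}

\begin{prop}\label{topological}
There is an isomorphism $u\colon A\to\mu_{2^\infty}$, independent of all the data, with the following property. If $H$ is adapted to $\beta$, then $\CS(M,V)\in A$ and
$$
f_!(x)=u\bigl(r\,\CS(M,V)\bigr)\cdot\prod\nolimits_j(-1)^{n_j(r+e_j)} .
$$
\end{prop}

\begin{proof}
\emph{Step 1: decomposition of $x$.} Let $G_j\subset{\rm Sp}(n)$ be the finite $2$-group chosen in (ii). Since $V(c_j)$ is central in $G_j$, the flat bundle on $\Lambda_j\times D$ extends over $\Theta\times D$, with monodromy in $G_j$. By the naturality of $v$, the map $v(\cl)$ on $\Lambda_j\times D$ extends to a map $v_j$ from $\Theta\times D$ to $\cP$. The space $\Theta\times\partial D$ has the homotopy type of a $2$-dimensional complex. So we can choose a null-homotopy $\beta_j$ of $v_j$ on it.

Restrict $\beta_j$ to the torus $\Lambda_j\times\partial D$. These null-homotopies, together with $\beta$, write $x$ as the sum of the images of classes
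$$
x^\circ\in\cP^0(N^\circ,\partial N^\circ)\qquad\hbox{and}\qquad x_j\in\cP^0(\Lambda_j\times(D,\partial D)).
$$

\emph{Step 2: the class $x^\circ$.} By (\ref{homotopy}), $\cP^0(N^\circ,\partial N^\circ)=\Hr^3(N^\circ,\partial N^\circ;A)$. The maps to $\cP$ on $H$, on $N^\circ$ and on the pieces $\Theta\times\partial D$ glue to a map on $M$. Its bottom Postnikov class is the Cheeger--Simons class of the flat bundle on $M$, because the identification of the two is canonical on each piece and on each gluing surface. The null-homotopies of this class on $\partial N^\circ$ extend over $H$ and over the pieces $\Theta\times\partial D$. Therefore the value of $x^\circ$ on the fundamental class of $N^\circ$ is $\CS(M,V)$.

The class $x^\circ$ is a sum of classes supported in balls $U\times J$. Here $U\subset\Sigma$ is a disc disjoint from its conjugate, and $J\subset(0,1)$ is an interval. By Lemma \ref{local}, on such classes $f_!$ is $r$ times the composite
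$$
u\colon A=\pi_3\cP=\pi_3\cQ\xrightarrow{\ \sim\ }\pi_1\cQ=\cQ^0(N_0,\partial N_0),
$$
where the arrow is the inverse of Bott periodicity. Hence $f_!(x^\circ)=u(r\,\CS(M,V))$.

\emph{Step 3: the classes $x_j$.} By construction, $x_j$ is the restriction of a class in $\cP^0(\Theta\times(D,\partial D))$. The inclusion $\Lambda_j=\partial\Theta\to\Theta$ is a commutator, so it is stably null-homotopic. Hence $x_j$ is pulled back from $\cP^0(D,\partial D)$. By (\ref{homotopy}), this group equals $\cP^0(D)=\cP^0(BC_2)$. The class in question is the map $v$ for the representation of $C_2$ given by $V(c_j)$. By additivity it is $n_j\varepsilon$, where $\varepsilon$ is the class of $\HH\otimes{\rm sgn}$.

All the circles $\Lambda_j$ have isomorphic annular neighbourhoods in $\Sigma$. A Real bundle on such an annulus is determined by $r$ and $e_j$. So Lemma \ref{local} gives $f_!(x_j)=\varphi(r,e_j)^{n_j}$, where $\varphi(r,e)\in\mu_{2^\infty}$ depends on nothing but $r$ and $e$. Thus
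\begin{equation}\label{almost}
f_!(x)=u\bigl(r\,\CS(M,V)\bigr)\cdot\prod\nolimits_j\varphi(r,e_j)^{n_j}.
\end{equation}

\emph{Step 4: the constant $\varphi$.} We may assume $r\ge1$. Apply (\ref{almost}) to the $C_2$-torsor $\PP^1_\C\to\PP^1_\R$, with $V=\HH\otimes{\rm sgn}$ and $\F=\cO^{r-1}\oplus\cO(e)$. Let $\beta$ come from a trivialization of the torsor over $\C$, and let $H$ be a ball. There is one real circle $\Lambda$, and $n_1=1$. The union $H\cup N^\circ$ is a solid torus in which $\Lambda\times\{{\rm pt}\}$ bounds a disc, a hemisphere of $\Sigma$. Choose trivial monodromy on $\Theta$. Then $M$ is the product of a closed surface with $\partial D$, and the flat bundle is pulled back from $\partial D$. So $\CS(M,V)=0$ and $f_!(x)=\varphi(r,e)$.

On the other hand, $x$ is pulled back from $N_0$. Let $x_0\in\cQ^0(N_0,\partial N_0)$ be the corresponding class for the torsor $\Spec(\C)\to\Spec(\R)$. The projection formula gives $f_!(x)=x_0^{\chi(\PP^1,\F)}=x_0^{r+e}$. We compute $x_0$ by Lemma \ref{phase}. Here $t'$ is given by the splitting $\C\otimes_\R\C\cong\C[C_2]$, and we take $b$ from the normal basis element $(1+i)/2$. The value of $t'/b$ at ${\rm sgn}$ is the resolvent $\pm i$. The character of $V$ is $2\cdot{\rm sgn}$, so $x_0=-1$. Hence $\varphi(r,e)=(-1)^{r+e}$.
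\end{proof}

\subsection{Proof of the main results}

\begin{para}
\emph{Proof of Theorem \ref{main}.} a) Let $H$ be as in (iii). The class $\hat c_2$ has a null-homotopy on $BG'$, by the choice of $G'$. Pull it back to $Y_W$ using $X'$. Since $\Hr^2(Y_W,A)=0$, the result agrees with the null-homotopy given by $\beta$. Its restriction to $\Sigma$ extends over $H$, because the $G'$-cover does. So $H$ is adapted to $\beta$.

By Propositions \ref{signisimage} and \ref{topological}, the sign of $(t/b)(V)$ is
$$
u\bigl(r\,\CS(M,V)\bigr)\cdot\prod\nolimits_j(-1)^{n_j(r+e_j)} .
$$
Take first $\F=\cO_Y$. Then $u(\CS(M,V))=\pm1$, so $\CS(M,V)$ is $0$ or $1/2$. It is independent of the choices in (ii) and (iii), because $t$ is. Now $u(r\,\CS(M,V))=\exp(2\pi i\,r\,\CS(M,V))$ for every $r$, and Theorem \ref{invariant} gives the formula.

b) By the main theorem of \cite{P3}, the class $c=\chib(X/Y,\F)$ is killed by a power of $6$. Apply Lemma \ref{sylow} and Theorem \ref{invariant} to a $3$-Sylow subgroup. This shows that $c$ is also killed by an integer prime to $3$. So its order is a power of $2$. Now let $P$ be a $2$-Sylow subgroup, of index $m$. By Lemma \ref{sylow}, $mc$ is the induced class in the statement. By (a) it is killed by $2$. As $m$ is odd, we get $2c=0$ and $c=mc$. \qed
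\end{para}

\begin{para}
\emph{Proof of Corollary \ref{cor}.} By \ref{devissage} we may assume the hypotheses of Theorem \ref{main}. Induction is given by $h\mapsto h\circ{\rm Res}$. So for the first assertion it is enough to show, for a $2$-group, that $f_!(x_V)$ does not change when $V$ is replaced by a Galois conjugate.

Such a conjugate is $\psi^kV$ for an odd integer $k$. The stable Adams operation $\psi^k$ acts on the $2$-completion of $KSp$, and hence on $\cP$. The map $\widetilde{KSp}{}^0(BG)\to\widetilde{KU}{}^0(BG)$ is injective \cite{AS}, so the map $v$ for $\psi^kV$ is $\psi^k\circ v$. By the uniqueness of $\beta$, we have $x_{\psi^kV}=\psi^kx_V$. In the proof of Proposition \ref{topological}, we have $\psi^kx^\circ=k^2x^\circ$ and $\psi^k\varepsilon=\varepsilon$. Since $f_!(x^\circ)=\pm1$, it follows that $f_!(x_{\psi^kV})=f_!(x_V)$.

The other assertions now follow from Theorem \ref{main} (b), except the last. For that one, we may suppose that $G$ is generalized quaternion of order at least $16$. Its irreducible symplectic characters form one Galois orbit, and each restricts to the irreducible symplectic character of a subgroup $Q_8\subset Q_{16}\subset G$. So $w$ is constant, and $\sg(w)$ is induced from $Q_8$. The groups $\Cl(\Z[Q_8])$ and $\Cl(\Z[Q_{16}])$ have order $2$, and the first is generated by the class of the trivial module ${\mathbb F}_3$ (see \cite[\S\S50, 53]{CR}). Inducing to $Q_{16}$ gives $[{\mathbb F}_3]+[{\mathbb F}_3(\eta)]$, where $\eta$ is the character with kernel $Q_8$. Twisting by $\eta$ is an automorphism of the class group, so the two terms are equal and the sum is zero. \qed
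\end{para}

\section{A cover without real points}

In this section $G=Q_8$, with central involution $\tau$, and $L=\Q(\sqrt{-35})$. An action of $G$ is free if $\tau$ has no geometric fixed point. For a $G$-equivariant coherent sheaf ${\mathscr G}$ on a projective scheme $X$, we write $\chib(X,{\mathscr G})$ for the class of $\RG(X,{\mathscr G})$ whenever this complex is perfect over $\Z[G]$.

\subsection{Two lemmas}

\begin{lemma}\label{primes}
For every $k$ there are infinitely many primes ${\mathfrak l}$ of $L$, of prime norm $\ell\equiv-1$ modulo $2^k$, such that ${\mathfrak l}^2=(\alpha)$ with $\alpha\equiv1$ modulo $2^k$.
\end{lemma}

\begin{proof}
Write $(7)={\mathfrak q}^2$. Since $-7$ is a square in $\Z_2$, there is an integer $n$ with $-7n^2\equiv1$ modulo $2^k$. The ray class of $n{\mathfrak q}$ modulo $2^k$ contains infinitely many primes ${\mathfrak l}$ of degree one. Write ${\mathfrak l}=\delta n{\mathfrak q}$ with $\delta\equiv1$ modulo $2^k$. Then $\ell=7n^2{\rm N}(\delta)$, and we take $\alpha=-7n^2\delta^2$.
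\end{proof}

\begin{lemma}\label{cones}
Let $B_1$, $B_2$ be bounded complexes of finitely generated $\Z[G]$-modules, and let $f,f'\colon B_1\to B_2$ be morphisms in the derived category whose difference is divisible by $\#G$. If the cone of $f'$ is perfect, then so is the cone of $f$, and the two have the same class in $\Kr_0(\Z[G])$.
\end{lemma}

\begin{proof}
Multiplication by $\#G$ on $B_2$ factors through the perfect complex $B_3=\Z[G]\otimes B_2$. So $f-f'=\rho\circ\lambda$ with $\lambda\colon B_1\to B_3$ and $\rho\colon B_3\to B_2$. The maps $(f,\lambda)$ and $(f',\lambda)$ from $B_1$ to $B_2\oplus B_3$ differ by an automorphism of the target, so they have the same cone. This cone is an extension of the cone of $f$ by $B_3$, and also of the cone of $f'$ by $B_3$.
\end{proof}

\subsection{The construction}

\begin{para}
The field $L$ is imaginary and $2$ is inert in it. So $L$ splits the rational quaternions, and the symplectic representation $V$ is an embedding $G\subset{\rm SL}_2(L)$. Choose a linear form $\lambda(x,y)$ whose translates under $1,{\bf i},{\bf j},{\bf k}\in G$ are pairwise non-proportional. Their product $q$ is $G$-invariant. Let $C$ be the smooth plane quartic
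$$
z^4=q(x,y),
$$
with $G$ acting on $x,y$. The fixed points of $\tau$ are the four $L$-rational points $P_1,\dots,P_4$ with $z=0$, and they form one orbit. By adjunction $\Hr^0(C,\omega_C)\cong V\oplus1$. So the equivariant Euler characteristic of $\cO_C$ is $-[V]$.

The function $s=(1+\lambda/z)/2$ satisfies $\tau s=1-s$. Its four translates define an equivariant map $C\to(\PP^1_{\cO_L})^4$, where $G$ acts on the target by permutations and the substitutions $s\mapsto1-s$. Let ${\mathcal C}$ be the normalization of the closure of the image in the function field of $C$. In every characteristic, $s\mapsto1-s$ has finitely many fixed points. So the fixed locus of $\tau$ on ${\mathcal C}$ is finite over $\cO_L$. After renumbering, the image of $P_j$ has $j$-th coordinate $1/2$ and all other coordinates $\infty$. So the closures of the $P_j$ are disjoint over $\cO_L[1/2]$.
\end{para}

\begin{para}
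Let $S={\mathcal C}\times_{\cO_L}{\mathcal C}$, with the diagonal action. This is an integral scheme. Let $\Delta$ be the diagonal, and let $Z$ be the reduced fixed locus of $\tau$, which is finite over $\cO_L$. Let $Z_0\subset Z$ be the closure of the four points $(P_j,P_j)$. Write $\overline Z$ and $\overline Z_0$ for the reduced images in $\overline S=S/G$. Then $\overline Z_0=\Spec(\cO_L)$, and after inverting $2$ it is open and closed in $\overline Z$. Let $e\in\cO(\overline Z)[1/2]$ be its idempotent.

Choose $k\ge3$ such that $2^{k-3}e$ comes from $\cO(\overline Z)$, and fix a lift. We also require $\Det(\Z_2[G]^*)$ to contain every function with value in $1+2^k\Z_2$ at $V$ and value $1$ at the other irreducible characters. Choose ${\mathfrak l}$ and $\alpha$ as in Lemma \ref{primes}, with $\ell$ large. Then $\ell$ is a uniformizer at ${\mathfrak l}$, the scheme ${\mathcal C}$ is smooth over ${\mathfrak l}$, and $\tau$ has exactly four fixed points on the fibre ${\mathcal C}_{\mathfrak l}$. Put
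$$
I={\mathfrak l}\,\cO_S+I_\Delta,\qquad J={\mathfrak l}^2\cO_S+I_\Delta^2 ,
$$
and let $\overline T\subset\overline S$ be the subscheme defined by $J^G$. The intersection $\overline T\cap\overline Z$ is the subscheme of $\overline Z_0$ defined by ${\mathfrak l}^2$.
\end{para}

\begin{para}\label{sections}
Let ${\mathscr L}$ be an ample line bundle on $\overline S$. The group ${\rm Pic}(\overline Z)$ is finite. So for arbitrarily large $m$ there is a section $f'$ of ${\mathscr L}^m$ with no zero on $\overline Z$. Consider the sections
$$
\frac{\alpha-1}{8}\,e\,f'\ \hbox{ on }\overline Z,\qquad -\frac18\,f'\ \hbox{ on }\overline T .
$$
They agree on $\overline T\cap\overline Z$. For $m$ large, they therefore extend to a section $h$ on $\overline S$. Put $f=f'+8h$. Then $f$ lies in $J{\mathscr L}^m$, and $f=(1+(\alpha-1)e)f'$ on $\overline Z$. So the zeros of $f$ on $Z$ form the orbit of the point $P=(P_1,P_1)$ in the fibre over ${\mathfrak l}$.

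Near $P$, the diagonal has an equation $\xi$ with $\tau\xi=-\xi$. We can write
\begin{equation}\label{localeq}
f/f'=a_0\ell^2+a_1\xi^2
\end{equation}
with $a_0,a_1\in\cO_{S,P}$. Restricting to $Z_0$ shows that $a_0$ is a unit. We may assume that $a_1$ is a unit too. Indeed, the ideal $(I_\Delta^2)^G\cap I_{\overline Z}$ generates $(\xi^2)$ at $P$, and its product with ${\mathscr L}^m$ is globally generated for $m$ large. If $a_1$ is not a unit, we add to $h$ a section of this sheaf which generates $(\xi^2)$ at $P$.
\end{para}

\begin{para}
\emph{Proof of Theorem \ref{example}.} Let $X_1$ and $X_2$ be the zero schemes of $f$ and $f'$ in $S$. The action on $X_2$ is free. Apply Lemma \ref{cones} to the maps $\RG(S,{\mathscr L}^{-m})\to\RG(S,\cO_S)$ given by $f$ and $f'$. We obtain
$$
\chib(X_1,\cO_{X_1})=\chib(X_2,\cO_{X_2}).
$$

Let $\nu\colon\widetilde X\to X_1$ be the blow-up of the ideal $I\cO_{X_1}$. By (\ref{localeq}), near $P$ it is the spectrum of $\cO_{X_1}[\xi/\ell]$, where $(\xi/\ell)^2=-a_0/a_1$. The involution $\tau$ changes the sign of the unit $\xi/\ell$, and $\ell$ is odd. So $\tau$ has no fixed point above $P$, and the action on $\widetilde X$ is free.

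Near $P$ we also have $\nu_*(I\cO_{\widetilde X})=\ell\,\cO_{X_1}[\xi/\ell]=I\cO_{X_1}$. Hence the cone of $I\cO_{X_1}\to{\rm R}\nu_*(I\cO_{\widetilde X})$ is supported over ${\mathfrak l}$ and away from $Z$. By \ref{devissage}, its class is zero. Finally, $\cO_{X_1}/I\cO_{X_1}$ is the structure sheaf of the curve $\Delta_{\mathfrak l}\cong{\mathcal C}_{\mathfrak l}$. Its Euler characteristic is $-[V_{\mathfrak l}]$, where $V_{\mathfrak l}$ is the reduction of $V$. Altogether,
$$
\chib(\widetilde X,I\cO_{\widetilde X})-\chib(X_2,\cO_{X_2})=[V_{\mathfrak l}] .
$$

The class $\pm[V_{\mathfrak l}]$ is represented by the idele which is trivial away from $\ell$ and which, at $\ell$, has value $\ell$ at $V$ and $1$ at the other irreducible characters. Consider the global function with value $-\ell$ at $V$ and $1$ at the other irreducible characters. It lies in $\Det(\Z_q[G]^*)$ for every prime $q\neq\ell$; for $q=2$ this uses $-\ell\equiv1$ modulo $2^k$. So it has the same class as our idele, and $[V_{\mathfrak l}]=\sg(-1)$. This is the non-zero element of $\Cl(\Z[Q_8])$ \cite{F1}.

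Thus one of the two torsors $\widetilde X\to\widetilde X/G$ and $X_2\to X_2/G$ carries a sheaf with non-zero class. The generic fibre of its base has dimension $1$. Its group ${\rm G}_0$ is generated by direct images of structure sheaves of smooth connected projective curves over $L$. Each such map from a curve extends to a regular projective model $Y$ \cite{Li}. By \ref{devissage}, the pull-back $X\to Y$ of the torsor to one of these models has $\chib(X/Y,\cO_Y)\neq0$. \qed
\end{para}

\end{document}
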